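\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bNor}{\overline{\operatorname{Nor}}}
\newcommand{\bT}{\overline{T}{}^*M}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V^\infty}
\newcommand{\pol}{\mathcal P}

\title{A short proof of Fu's intersection formula for the Alesker product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu proved that averaging $\chi(\,\cdot\cap X)$ over an admissible family of positions of a smooth polyhedron $X$ yields a smooth valuation, and that its Alesker product with $\mu$ is the average of $\mu(\,\cdot\cap X)$. We give a short proof, valid under weaker hypotheses. The average is represented by a single fiber integral over the radially compactified cotangent bundle. The product formula then follows from Fubini's theorem and the definition of the product.
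\end{abstract}

\maketitle

\section{Introduction}

The smooth valuations on an oriented manifold $M$ form a commutative algebra $\V(M)$ under the Alesker product \cite{ale1,alefu}. This product is meant to imitate intersection: multiplying $\mu$ by the set function $A\mapsto\chi(A\cap X)$ ought to give $A\mapsto\mu(A\cap X)$. These two set functions are not smooth in general. They become smooth once they are averaged over enough positions of $X$, and the expected identity then holds. Bernig, Fu and Solanes showed this for isotropic spaces \cite[Theorem A.1]{bfs}, and Fu \cite{fu} extended it to all manifolds, as follows.

Let $P$ be an oriented manifold with a smooth form $dp$ of top degree. Let $\{\varphi_p\}_{p\in P}$ be a smooth family of orientation-preserving diffeomorphisms of $M$, with lifts $\tilde\varphi_p$ to the cosphere bundle $S^*M$. The triple $(P,dp,\varphi)$ is {\bf admissible} if $(p,x)\mapsto(\varphi_p(x),x)$ is proper on $\supp dp\times M$, and $p\mapsto\tilde\varphi_p(u)$ is a submersion for every $u\in S^*M$.

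\begin{theorem}[Fu \cite{fu}, Theorem 1.2]\label{thm:fu}
Suppose that $(P,dp,\varphi)$ is admissible and that $X\subset M$ is a compact smooth polyhedron. Write $X_p:=\varphi_p(X)$. Then
$$
\nu(A):=\int_P\chi(A\cap X_p)\,dp
$$
is a smooth valuation, and for every $\mu\in\V(M)$ and every compact smooth polyhedron $A$,
$$
(\mu\cdot\nu)(A)=\int_P\mu(A\cap X_p)\,dp .
$$
\end{theorem}

Fu's proof splits $\mu(A\cap X_p)$ into four terms and averages each of them, the hardest on a blowup of $S^*M\times_MS^*M$. It then computes the first variation of $\nu$ by Morse theory on polyhedra, and relates it to the Rumin differential through \cite{bebr}. Finally it matches the result with the Alesker--Bernig formula \cite[Theorem 2]{ab}.

\subsection*{Results of this paper}
We prove Theorem \ref{thm:fu}, and its version for curvature measures \cite[Theorem 6.4]{fu}, without any of these tools. The proof applies to the wider class of \emph{regular} families (Definition \ref{def:regular}).

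The idea is to write $\mu$ as the integral, over the conic conormal cycle, of a form $\omega$ supported in the unit ball bundle of $T^*M$. The conormals of $A\cap X_p$ are the sums $\zeta=\xi+\eta$ of conormals of $A$ and of $X_p$. We take $p,\eta,\zeta$ as the independent variables. Since $\zeta$ is bounded on $\supp\omega$, the map $q=\zeta-\eta$ extends smoothly to infinite $\eta$, and nothing has to be blown up. The outcome is the formula
\begin{equation}\label{eq:key}
\int_P\mu(A\cap X_p)\,dp=\int_{\Nor(A)}q_*(dp\wedge\zeta^*\omega),
\end{equation}
whose right side is a smooth valuation in $A$. Alesker's definition of the product amounts to the product formula for translates of a convex body. Fubini's theorem transfers the formula from these families to all others.

\subsection*{Concluding introductory remarks}
The closest earlier argument is the appendix of \cite{bfs}. There too smoothness is proved first, and the product is then identified in charts through Alesker's affine theory. We follow this outline. Our contribution is the proof of \eqref{eq:key}, which needs no group and treats Fu's families and Alesker's translates together.

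The use of fiber integration for kinematic formulas comes from \cite{fu90}. The representation of valuations by forms on $T^*M$ appears in \cite{survey}, and the parametrization of conormal cycles by $x+\xi$ in \cite{alefu}. Fu remarks in \cite[Section 5.2]{fu} that the orientation of an intersection is easier to compute in $T^*M$. Reading Alesker's definition as a double integral of Euler characteristics is also a known idea; cf.\ \cite{alefu,bernig} and the introduction of \cite{fu}. Related results for generalized valuations, which we do not use, are \cite[Theorem 5]{ab} and \cite{bl}.

From valuation theory we use only the smoothness of $\chi$ and the facts that make up the definition of the product, stated in Section \ref{sect:product}. One of these, a density statement, rests on Alesker's irreducibility theorem. It is not an additional input, since the Alesker--Bernig formula is itself derived from this definition.

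\section{Differential forms and fiber integration}

Manifolds are smooth and second countable, and $M$ is oriented of dimension $n\ge1$. Lengths and volumes refer to arbitrary auxiliary Riemannian metrics.

A closed subset $W$ of a manifold, possibly with boundary, is {\bf piecewise smooth} if it is locally a finite union of submanifolds with corners of equal dimension that meet only along their boundaries. We call these the {\bf pieces}. Orientations and integrals refer to the interiors of the pieces.

Let $V$ be a manifold, possibly with boundary. A smooth map $q:W\to V$ is {\bf tame} if on each piece it is, locally and up to a diffeomorphism of the source, a projection $Q\times V'\to V'$. Here $V'\subset V$ is open and $Q$ is a manifold with corners. If $\partial V=\emptyset$, the inverse function theorem shows that $q$ is tame if and only if it is a submersion on every stratum of every piece.

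Suppose that $q$ is tame, that $W$ and $V$ are oriented, and that $L\subset V$ is piecewise smooth and oriented. We orient $Q$ so that $Q\times V'$ has the orientation of $W$, and orient $q^{-1}L$ locally as $Q\times L$. Write $o$ for a positive orientation form, and $d^jF:=dF_1\wedge\dots\wedge dF_j$ for a map $F$ to $\R^j$. If $L$ is locally the zero set of a submersion $F$, our convention says that
\begin{equation}\label{eq:preimage}
o_L\wedge d^jF>0\ \text{ on }V
\quad\Longrightarrow\quad
o_{q^{-1}L}\wedge d^j(F\circ q)>0\ \text{ on }W .
\end{equation}

\begin{lemma}\label{lem:fiber}
Let $q:W\to V$ be as above, with fibers of dimension $d$. Let $L$ range over the compact oriented piecewise smooth subsets of $V$ of dimension $k$.
\begin{enumerate}
\item If $\Theta$ is a smooth $(d+k)$-form on $W$ and $q$ is proper on $\supp\Theta$, then there is a smooth $k$-form $q_*\Theta$ on $V$ with $\int_Lq_*\Theta=\int_{q^{-1}L}\Theta$ for all $L$.
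\item If $W_0\subset W$ is compact, then $\vol_{d+k}(W_0\cap q^{-1}L)$ is at most a constant times $\vol_k(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A partition of unity reduces both statements to compact subsets of a product $Q\times V'$. There we define $q_*\Theta$ by integration over $Q$, and apply Fubini's theorem. Properness makes the sum of these contributions locally finite on $V$.
\end{proof}

We also use the coarea formula. For a smooth map $Y\to P$ of oriented manifolds, orient the regular fibers $Y_p$ by $o_Y=o_P\wedge o_{Y_p}$. Then
\begin{equation}\label{eq:coarea}
\int_Y dp\wedge\alpha=\int_P\Big(\int_{Y_p}\alpha\Big)\,dp
\end{equation}
whenever the left side converges absolutely.

\section{Smooth polyhedra and conormal cycles}

\subsection{The compactified cotangent bundle}
Let $\bT$ be the bundle of rays $[\xi:t]$ in $T^*M\oplus\R$ with $t\ge0$. This is the usual radial compactification. It is a manifold with boundary, with compact fibers over $M$, and $\xi\mapsto[\xi:1]$ identifies $T^*M$ with its interior. We orient it by $d^nx\wedge d^n\xi$. All projections to $M$ are denoted by $\pi$.

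Subtraction from a finite covector $\zeta$ extends smoothly to $\bT$, by $\zeta-[\eta:t]:=[t\zeta-\eta:t]$. Hence
\begin{equation}\label{eq:involution}
(\eta,\zeta)\mapsto(\zeta-\eta,\zeta)
\quad\text{is a smooth involution of }\ \bT\times_MT^*M .
\end{equation}

Identify $S^*M$ with the unit covectors, and put
$$
c:[0,1]\times S^*M\to\bT,\qquad c(r,u):=[ru:1-r].
$$
This map is smooth, and takes $(0,1]\times S^*M$ diffeomorphically onto the complement of the zero section.

\subsection{Conormal cycles}
A closed set $A\subset M$ is a {\bf smooth polyhedron} if each of its points is the center of an {\bf adapted chart}. This is a positively oriented chart in which $A$ is given by $I_1\times\dots\times I_n$, each $I_i$ being $\R$, $\{0\}$ or $\pm[0,\infty)$. We say that $A$ {\bf constrains} the coordinates for which $I_i\ne\R$. Their common zero set is the stratum of $A$ through the center. Let $\pol(M)$ be the class of smooth polyhedra, and $\pol_c(M)$ the class of compact ones.

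The {\bf conic conormal cycle} $\Nor(A)\subset T^*M$ consists of the covectors at points of $A$ that are nonpositive on the tangent cone. In an adapted chart it is $\prod_i\Nor(I_i)$, where
$$
\Nor(\R)=\R\times0,\qquad \Nor(\{0\})=0\times\R,\qquad \Nor(I)=(I\times0)\cup(0\times(-I))
$$
for a half-line $I$. Thus $\Nor(A)$ is piecewise smooth of dimension $n$. Each piece is the product of a face of $\prod I_i$ with a cone orthogonal to that face. On each piece $x+\xi$ is a coordinate system, and $d^n(x+\xi)$ gives the standard orientation, which is that of a tubular neighborhood of $A$.

The {\bf conormal cycle} $N(A)\subset S^*M$ is the oriented boundary of $\Nor(A)\cap\{|\xi|\le1\}$. The closure of $\Nor(A)$ in $\bT$ is the piecewise smooth set
\begin{equation}\label{eq:polar}
\bNor(A)=A\ \sqcup\ c\big((0,1]\times N(A)\big),
\end{equation}
where $A$ lies in the zero section. This decomposition respects orientations.

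For compact $A$ put $\|A\|:=\vol_n(A)+\vol_{n-1}(N(A))$. We write $\lesssim$ for an inequality up to a constant that is uniform for polyhedra in a fixed compact subset of $M$. Since $c$ is smooth and embeds $[\frac13,\frac12]\times S^*M$ in $\{|\xi|\le1\}$, \eqref{eq:polar} gives
\begin{equation}\label{eq:volumes}
\vol_n\big(\bNor(A)\big)\lesssim\|A\|\lesssim\vol_n\big(\Nor(A)\cap\{|\xi|\le1\}\big).
\end{equation}

\subsection{Transverse intersections}\label{sect:transverse}
Two smooth polyhedra are {\bf transverse} if every stratum of one is transverse to every stratum of the other.

\begin{lemma}\label{lem:transverse}
Let $A,B\in\pol(M)$ be transverse. Each point of $A\cap B$ is the center of a chart adapted to both, in which no coordinate is constrained by both. Consequently $A\cap B\in\pol(M)$, and
$$
\Nor(A)\times_M\Nor(B)\to\Nor(A\cap B),\qquad(\xi,\eta)\mapsto\xi+\eta,
$$
is a bijection that takes pieces diffeomorphically to pieces.
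\end{lemma}

\begin{proof}
Take adapted charts for $A$ and for $B$ centered at the point. By transversality, the constrained coordinates of the two charts together have independent differentials there. Complete them to a chart, changing one sign if the orientation requires it. In this chart $\xi$ and $\eta$ occupy disjoint sets of coordinates, so the remaining assertions follow from the product description of $\Nor$.
\end{proof}

\noindent{\bf Remark.} Suppose that $A$ and $B$ are compact and are moved by diffeomorphisms depending smoothly on parameters. The charts just constructed then persist for nearby parameters and depend smoothly on them. So transversality is an open condition. Where it holds, a partition of unity shows that $\|A\cap B\|$ and the integrals of smooth forms over $A\cap B$ and $N(A\cap B)$ vary continuously. The same applies to $(A\cap B)\cap B'$ when both intersections are transverse. This accounts for the measurability of the integrands below.

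\section{Smooth valuations}

A {\bf smooth valuation} is a function on $\pol_c(M)$ of the form
$$
\mu(A)=\int_{N(A)}\beta+\int_A\gamma,\qquad\beta\in\Omega^{n-1}(S^*M),\quad\gamma\in\Omega^n(M).
$$
The Euler characteristic $\chi$ is an example \cite{chern,survey}. The space $\V(M)$ of smooth valuations carries the quotient of the $C^\infty$ topology on pairs $(\beta,\gamma)$. Clearly
\begin{equation}\label{eq:bound}
|\mu(A)|\le\Big(\sup_{\pi^{-1}A}|\beta|+\sup_A|\gamma|\Big)\|A\| .
\end{equation}

\begin{lemma}\label{lem:forms}
For every $\theta\in\Omega^n(\bT)$, the function $A\mapsto\int_{\Nor(A)}\theta$ is a smooth valuation. Every smooth valuation arises in this way from a form supported in $\{|\xi|\le1\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar} we may take for $\gamma$ the restriction of $\theta$ to the zero section, and for $\beta$ the integral of $c^*\theta$ over $[0,1]$. Conversely, given $(\beta,\gamma)$, let $\rho$ be a smooth function of $|\xi|$ that equals $1$ near $0$ and vanishes for $|\xi|\ge1$. Pull $\beta$ back to the nonzero covectors. Then $\rho\,\pi^*\gamma-d\rho\wedge\beta$ represents the given valuation, because $\pi^*\gamma$ annihilates the radial direction.
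\end{proof}

\subsection{The definition of the product}\label{sect:product}
The Alesker product is the commutative and associative product defined by the following three statements.

\begin{enumerate}
\item[(A1)] An element of $\V(\R^n)$ is determined by its values on convex $A\in\pol_c(\R^n)$. Let $m$ be a smooth signed measure and $K$ a convex body with smooth, positively curved boundary. Then there is $\lambda_{m,K}\in\V(\R^n)$ with $\lambda_{m,K}(A)=m(A+K)$ for convex $A$. These valuations span a dense subspace. (See \cite[Corollary 3.1.7 and Theorem 5.2.2]{ale1} and \cite[Proposition 2.4.10]{ale2}.)

\item[(A2)] The product on $\V(\R^n)$ is the continuous bilinear map such that
$$
(\lambda_{m,K}\cdot\lambda_{m',K'})(A)=(m\times m')\big(\Delta A+(K\times K')\big)
$$
for convex $A$, where $\Delta x:=(x,x)$ \cite[Section 4]{ale1}.

\item[(A3)] The product of two elements of $\V(M)$ is the unique smooth valuation that restricts, in every chart $U\cong\R^n$, to the product of their restrictions \cite{alefu}.
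\end{enumerate}

\subsection{Curvature measures}
A pair $(\beta,\gamma)$ also defines a {\bf curvature measure}
$$
\Phi(A,E):=\int_{N(A)\cap\pi^{-1}E}\beta+\int_{A\cap E}\gamma,
$$
for $A\in\pol(M)$ and relatively compact Borel sets $E\subset M$. Integrating $f\in C^\infty(M)$ against $\Phi(A,\cdot)$ gives a smooth valuation $\Phi_f$. By definition, $\mu\cdot\Phi$ is the curvature measure with $(\mu\cdot\Phi)_f=\mu\cdot\Phi_f$ for all $f$ \cite[Proposition 2.3]{bfs}.

\section{The main construction}

Let $X\in\pol_c(M)$, and let $P$ be an oriented manifold with a smooth form $dp$ of top degree. Let $\{\varphi_p\}_{p\in P}$ be a smooth family of orientation-preserving diffeomorphisms of $M$, and put $X_p:=\varphi_p(X)$.

\begin{definition}\label{def:regular}
The family $(X_p,dp)$ is {\bf regular} if
\begin{enumerate}
\item $\{p\in\supp dp:X_p\cap C\ne\emptyset\}$ is compact for every compact $C\subset M$;
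\item the maps $\varphi:P\times X\to M$ and $\tilde\varphi:P\times N(X)\to S^*M$ are tame.
\end{enumerate}
\end{definition}

An admissible triple gives a regular family for every $X$. Indeed, the set in (1) is the projection to $P$ of the preimage of $C\times X$ under a proper map, and both maps in (2) are submersions in the variable $p$ alone.

For $m,K$ as in (A1), the translates $y-K$, $y\in\R^n$, with the measure $m$, also form a regular family. Here $\varphi$ is a submersion in $y$, and $\tilde\varphi$ is a diffeomorphism because the Gauss map of $-K$ is one.

Fix a regular family. The map $\varphi$ is a submersion on every stratum of $P\times X$. By the parametric transversality theorem, any $A\in\pol(M)$ is therefore transverse to $X_p$ for almost every $p$.

\subsection{The difference map}
Put
$$
Z:=\{(p,\eta):\eta\in\bNor(X_p)\}\cong P\times\bNor(X),\qquad W:=Z\times_MT^*M .
$$
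Thus $W$ is a vector bundle over $Z$, with points $(p,\eta,\zeta)$. We orient it by taking $P$, $\bNor(X_p)$ and the fiber $T_x^*M$ in this order. Define
$$
q:W\to\bT,\qquad q(p,\eta,\zeta):=\zeta-\eta .
$$

\begin{lemma}\label{lem:tame}
The map $q$ is tame, with fibers of dimension $\dim P$.
\end{lemma}

\begin{proof}
We have $\dim W=\dim P+2n$. We work locally on one piece.

Suppose that $\eta$ is finite. A piece of $\Nor(X)$ is the product of a face of $X$ with a cone, and $\varphi$ is tame, so $Z\to M$ is tame here. Write it as $Q\times U\to U$. Replacing the variable $\zeta$ by $\zeta-\eta$ turns $q$ into the projection $Q\times T^*U\to T^*U$.

Suppose that $\eta$ is infinite. In the polar coordinates $c$, the map $\eta:Z\to\bT$ is the product of the identity of $(0,1]$ with $\tilde\varphi$, so it is tame here. Thus $W$ is locally an open subset of $Q\times(\bT\times_MT^*M)$, with $(\eta,\zeta)$ as the variable in the second factor. The involution \eqref{eq:involution} turns $q$ into the projection to $\bT$.
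\end{proof}

\subsection{The conormal cycle of an intersection}
Given $A\in\pol_c(M)$, put $Y:=q^{-1}\bNor(A)$. Let $W_p$ and $Y_p$ be the parts of $W$ and $Y$ over $p$. The points where $\eta$ is infinite lie on boundaries of pieces, and we omit them from $W_p$ and $Y_p$.

\begin{lemma}\label{lem:slice}
For almost every $p$, the map $\zeta:Y_p\to\Nor(A\cap X_p)$ is a bijection, and an orientation-preserving diffeomorphism on each piece.
\end{lemma}

\begin{proof}
We may assume that $X_p$ is transverse to $A$ and, by Sard's theorem, that $p$ is a regular value of $Y\to P$. Put $\xi:=\zeta-\eta$. In the variables $(\xi,\eta)$ we have $Y_p=\Nor(A)\times_M\Nor(X_p)$ and $\zeta=\xi+\eta$. By Lemma \ref{lem:transverse}, only the orientation remains to be checked.

Use a chart given by that lemma. Fix a piece of $\Nor(A)$, and let $a$ be the orthogonal projection of $\R^n$ onto the normal space of the corresponding face. Near an interior point, the piece is the zero set of $F(x,\xi):=\xi-a(x+\xi)$, and
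$$
d^n(x+\xi)\wedge d^nF=d^n(x+\xi)\wedge d^n\xi=d^nx\wedge d^n\xi>0 .
$$
Since $P$ comes first in the orientations of both $W$ and $Y$, \eqref{eq:preimage} shows that $o_{Y_p}\wedge d^n(F\circ q)>0$ on $W_p$.

No coordinate is constrained by both $A$ and $X_p$. Hence on $W_p$ we have $a\eta=0$ and $F\circ q=\xi-a(x+\zeta)$. It follows that
$$
d^n(x+\zeta)\wedge d^n(F\circ q)=d^n(x+\zeta)\wedge d^n\xi=d^n(x+\eta)\wedge d^n\xi=d^n(x+\eta)\wedge d^n\zeta .
$$
The last step holds because $\eta$ is a function of $x+\eta$ on $\Nor(X_p)$. The right side is the orientation of $W_p$. So $Y_p$ is oriented by $d^n(x+\zeta)$, as is $\Nor(A\cap X_p)$.
\end{proof}

\section{Kinematic valuations}

For a regular family and $\mu\in\V(M)$, define the {\bf kinematic valuation}
$$
\nu_\mu(A):=\int_P\mu(A\cap X_p)\,dp,\qquad A\in\pol_c(M).
$$

\subsection{Smoothness}

\begin{theorem}\label{thm:smooth}
For every regular family,
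\begin{equation}\label{eq:mass}
\int_P\|A\cap X_p\|\,|dp|\lesssim\|A\| .
\end{equation}
The integral defining $\nu_\mu(A)$ converges absolutely, and $\nu_\mu\in\V(M)$.
\end{theorem}

\begin{proof}
For compact $C\subset M$, Definition \ref{def:regular}(1) shows that
$$
W_C:=\{(p,\eta,\zeta)\in W:\ p\in\supp dp,\ \pi\zeta\in C,\ |\zeta|\le1\}
$$
is compact. Let $A\subset C$. By \eqref{eq:volumes} and Lemma \ref{lem:slice}, we have $\|A\cap X_p\|\lesssim\vol_n(Y_p\cap W_C)$ for almost every $p\in\supp dp$. The coarea formula, Lemma \ref{lem:fiber}(2) and \eqref{eq:volumes} give in turn
$$
\int_P\vol_n(Y_p\cap W_C)\,|dp|\lesssim\vol_{n+\dim P}(Y\cap W_C)\lesssim\vol_n\big(\bNor(A)\big)\lesssim\|A\| .
$$
This proves \eqref{eq:mass}, and absolute convergence follows from \eqref{eq:bound}.

By Lemma \ref{lem:forms}, $\mu$ is represented by a form $\omega$ supported in $\{|\zeta|\le1\}$. Then $dp\wedge\zeta^*\omega$ is a smooth form on $W$, and $q$ is proper on its support because the sets $W_C$ are compact. By Lemmas \ref{lem:tame} and \ref{lem:fiber}(1), $\theta:=q_*(dp\wedge\zeta^*\omega)$ is a smooth $n$-form on $\bT$. By \eqref{eq:coarea} and Lemma \ref{lem:slice},
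$$
\int_{\Nor(A)}\theta=\int_Ydp\wedge\zeta^*\omega=\int_P\Big(\int_{\Nor(A\cap X_p)}\omega\Big)\,dp=\nu_\mu(A).
$$
This is \eqref{eq:key}, and Lemma \ref{lem:forms} shows that $\nu_\mu$ is smooth.
\end{proof}

\subsection{The main theorem}
Theorem \ref{thm:fu} is the admissible case of Theorem \ref{thm:smooth} and of the first assertion below.

\begin{theorem}\label{thm:main}
For every regular family and every $\mu\in\V(M)$,
$$
\nu_\mu=\mu\cdot\nu_\chi .
$$
Moreover, if $\Phi$ is a curvature measure, $A\in\pol(M)$, and $E\subset M$ is a relatively compact Borel set, then
\begin{equation}\label{eq:local}
(\nu_\mu\cdot\Phi)(A,E)=\int_P(\mu\cdot\Phi)(A\cap X_p,E\cap X_p)\,dp .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: translates of a convex body.}
Let $\lambda:=\lambda_{m,K}$, and put
$$
\tau_\mu(A):=\int_{\R^n}\mu\big(A\cap(y-K)\big)\,dm(y),\qquad\mu\in\V(\R^n).
$$
By Theorem \ref{thm:smooth}, $\tau_\mu$ is smooth. Suppose that $A$ is convex. Then $A\cap(y-K)$ is convex, and it is nonempty exactly when $y\in A+K$. So $\tau_\chi(A)=\lambda(A)$. Likewise, for $\lambda':=\lambda_{m',K'}$,
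\begin{align*}
\tau_{\lambda'}(A)&=\int m'\big((A\cap(y-K))+K'\big)\,dm(y)\\
&=(m\times m')\big(\Delta A+(K\times K')\big)=(\lambda\cdot\lambda')(A).
\end{align*}
By (A1) both identities hold for all $A\in\pol_c(\R^n)$. For fixed $A$, the functional $\mu\mapsto\tau_\mu(A)$ is continuous by \eqref{eq:bound} and \eqref{eq:mass}. Since the $\lambda'$ span a dense subspace, we obtain
\begin{equation}\label{eq:translates}
\tau_\chi=\lambda,\qquad\tau_\mu=\lambda\cdot\mu\quad\text{for all }\mu\in\V(\R^n).
\end{equation}

\emph{Step 2: an arbitrary regular family.}
Identify a chart $U\subset M$ with $\R^n$, let $\nu:=\nu_\chi|_U$, and fix $A\in\pol_c(U)$. By \eqref{eq:translates} and Fubini's theorem,
\begin{align*}
\int_P\lambda(A\cap X_p)\,dp
&=\int_P\int_{\R^n}\chi\big(A\cap X_p\cap(y-K)\big)\,dm(y)\,dp\\
&=\int_{\R^n}\nu\big(A\cap(y-K)\big)\,dm(y)=(\lambda\cdot\nu)(A).
\end{align*}
To justify the interchange, note that by the Remark in Section \ref{sect:transverse} the integrand is continuous on an open set of full measure in $P\times\R^n$. It is integrable by \eqref{eq:bound} and two applications of \eqref{eq:mass}:
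$$
\int_P\int_{\R^n}\|A\cap X_p\cap(y-K)\|\,|dm(y)|\,|dp|\lesssim\int_P\|A\cap X_p\|\,|dp|<\infty .
$$

Thus the linear functionals
$$
\mu\mapsto\int_P\mu(A\cap X_p)\,dp\qquad\text{and}\qquad\mu\mapsto(\mu\cdot\nu)(A)
$$
on $\V(U)$ agree on every $\lambda_{m,K}$. The first is continuous by \eqref{eq:bound} and \eqref{eq:mass}, and the second by (A2). By (A1) they are equal. So for $\mu\in\V(M)$, the smooth valuation $\nu_\mu$ restricts in every chart to the product of the restrictions of $\mu$ and $\nu_\chi$. By (A3), $\nu_\mu=\mu\cdot\nu_\chi$.

\emph{Step 3: curvature measures.}
Both sides of \eqref{eq:local} are additive in $E$, and depend only on the part of $A$ in a neighborhood of $E$. Locally $A$ coincides with a compact smooth polyhedron, namely its intersection with a small cube in an adapted chart. So we may assume that $A$ is compact.

By \eqref{eq:mass}, both sides are then finite signed measures in $E$. The measure $(\mu\cdot\Phi)(A\cap X_p,\cdot)$ is carried by $X_p$. By Step 2, the integral of $f\in C^\infty(M)$ against the right side is therefore
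$$
\int_P(\mu\cdot\Phi_f)(A\cap X_p)\,dp=(\mu\cdot\Phi_f\cdot\nu_\chi)(A)=(\nu_\mu\cdot\Phi_f)(A).
$$
This is also its integral against the left side, so the two measures coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ale1} S. Alesker, \emph{Theory of valuations on manifolds, I. Linear spaces}, Israel J. Math. \textbf{156} (2006), 311--339.

\bibitem{ale2} S. Alesker, \emph{Theory of valuations on manifolds, II}, Adv. Math. \textbf{207} (2006), 420--454.

\bibitem{survey} S. Alesker, \emph{Theory of valuations on manifolds: a survey}, Geom. Funct. Anal. \textbf{17} (2007), 1321--1341.

\bibitem{ab} S. Alesker and A. Bernig, \emph{The product on smooth and generalized valuations}, Amer. J. Math. \textbf{134} (2012), 507--560.

\bibitem{alefu} S. Alesker and J. H. G. Fu, \emph{Theory of valuations on manifolds, III. Multiplicative structure in the general case}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1951--1981.

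\bibitem{bernig} A. Bernig, \emph{Algebraic integral geometry}, arXiv:1004.3145.

\bibitem{bebr} A. Bernig and L. Br\"ocker, \emph{Valuations on manifolds and Rumin cohomology}, J. Differential Geom. \textbf{75} (2007), 433--457.

\bibitem{bfs} A. Bernig, J. H. G. Fu and G. Solanes, \emph{Integral geometry of complex space forms}, Geom. Funct. Anal. \textbf{24} (2014), 403--492.

\bibitem{bl} A. Bernig and V. Lebovici, \emph{Operations on constructible functions and generalized valuations}, arXiv:2603.15303.

\bibitem{chern} S. S. Chern, \emph{On the curvatura integra in a Riemannian manifold}, Ann. of Math. \textbf{46} (1945), 674--684.

\bibitem{fu90} J. H. G. Fu, \emph{Kinematic formulas in integral geometry}, Indiana Univ. Math. J. \textbf{39} (1990), 1115--1154.

\bibitem{fu} J. H. G. Fu, \emph{Intersection theory and the Alesker product}, Indiana Univ. Math. J. \textbf{65} (2016), 1347--1371; arXiv:1408.4106, whose numbering we follow.

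\end{thebibliography}

\end{document}
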